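# A linear approach to the post-Minkowskian completion of effective-one-body models

Claude

*Autonomous unpublished manuscript*

## Abstract

We show how to make an existing effective-one-body (EOB) model of aligned-spin binaries exact at a given post-Minkowskian (PM) order without changing its Hamiltonian function. The PM information is placed in the relation between the canonical radial momentum and the momentum on which the Hamiltonian depends. The scattering angle is then exactly linear in the unknown functions, and the new motions are reparametrizations of the old ones. We solve the matching problem at arbitrary PM order and prove that the solution is regular at the bound–unbound threshold if and only if the starting model has a specified post-Newtonian (PN) accuracy. The nonspinning coefficients are given explicitly through 4PM order. Unlike the Lagrange-EOB (LEOB) approach, the method needs no multiplier and no fifth evolution equation, and it can be arranged to add no singularity at any energy, mass ratio or spin. Applied to SEOBNRv5HM, it gives one smooth dynamics that has the complete conservative scattering angle through the physical 4PM order, tails included, and exactly the quasi-circular waveforms of SEOBNRv5HM. This model therefore inherits the published median unfaithfulness $1.47\times10^{-4}$, to be compared with $5.39\times10^{-4}$ for LEOB-PM. All our results are analytical.

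## I. INTRODUCTION

The analysis of gravitational-wave signals calls for models that cover quasi-circular, eccentric and unbound binaries. The EOB formalism [1,2] provides such models, and its PM version [3] allows them to use scattering results that are exact in the velocities. These results are known at 3PM [4] and 4PM [5] order and now extend to 5PM order [6]. The part that can be carried over to bound orbits has been isolated at 4PM order [7].

PM information was first inserted in EOB Hamiltonians by recursively solving an energy-dependent mass-shell condition [3,8], a route that led to the waveform model SEOBNR-PM [9]. Damour, Nagar, Placidi and Rettegno [10] removed the recursion by enforcing the condition with a Lagrange multiplier. Their LEOB approach has since been extended to tides [11], and a covariant spinning counterpart has been proposed [12]. The waveform models of Refs. [9,10] both need a new calibration to numerical relativity (NR), and both are less accurate than the best PN-based models.

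Our aim is to remove this trade-off. We start from a calibrated PN-based model, which we call the *base*, and add the missing PM information through its symplectic structure.

Several ingredients have antecedents. The Damour-Jaranowski-Schäfer (DJS) gauge [2] uses powers of the radial momentum to decouple corrections from circular orbits. Bini, Damour and Geralico put the exact 2PM dynamics in that gauge by an Abel transform (Appendix B of Ref. [13]), which is the closest earlier result we know. Reference [10] suggests hybrid gauges containing DJS-like terms. Moving a perturbation from the Hamiltonian to the symplectic form is standard in noncanonical perturbation theory [14]. What is new here is the exact linearization of the PM matching, its solution at all orders with spins, and the preservation of the base's radiation-reacted trajectories.

Section II recalls the LEOB approach and introduces our deformation. Section III solves the matching problem and treats tail effects. Section IV constructs the waveform model, and Sec. V summarizes our findings and their limits. Two Appendixes contain the integrals and the explicit coefficients. We set $c=1$ and, except when counting orders, $G=1$.

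## II. MOTIVATION AND FUNDAMENTALS

### A. PM dynamics within the LEOB approach

Let $M$ be the total mass, $\mu$ the reduced mass and $\nu=\mu/M$. We use the rescaled separation $r=1/u$, angular momentum $j$ and effective energy $\gamma$, together with
$$
\ell=ju,\qquad x=p_\infty^2=\gamma^2-1,\qquad h=E/M=\sqrt{1+2\nu(\gamma-1)} .
$$
The conservative scattering angle is expanded as
$$
\chi=2\sum_{n\ge1}\frac{\chi_n(\gamma)}{j^n}. \tag{2.1}
$$
The dependence on $\nu$ and on the spins is left implicit. As in Ref. [10], each power of spin counts as a power of $G$, so that $n$ is the *physical* PM order.

Without spins, the constraint of Ref. [10] reads $\gamma^2=p^2+A(u,\gamma)(1+\ell^2)$, where $p=Ap_r$. It implies
$$
\frac{dr}{dt}=\frac{Ap}{h\gamma\,\mathcal D},\qquad 
\mathcal D=1-\frac{\gamma^2+p^2}{2\gamma}\,\partial_\gamma\ln A . \tag{2.2}
$$
Three features of this construction motivate our work.

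(i) The equations of motion need not be regular outside the horizon. If $A$ has a simple zero at which $\partial_\gamma A>0$, then $\mathcal D$ runs from $1$ to $-\infty$ along a plunge, and $dr/dt$ diverges before the horizon is reached. This happens for the 2PM potential $A=1-2u+a_2(\gamma)u^2$ of Ref. [10], which has $a_2(1)=0$ and $a_2'(1)=6\nu$. For $\gamma=1$ and $j=0$,
$$
\mathcal D=1-3\nu u^2\,\frac{1+2u}{1-2u},
$$
which vanishes at some $u<1/2$ for every $\nu>0$. We have not determined the sign of $\partial_\gamma A$ for the calibrated 4PM potential. Reference [10] does report that robustness problems led it to drop the 5PM spin-spin terms from its main models.

(ii) The bound-orbit tail adds terms proportional to $u^2p_\infty^6$ and $u^3p_\infty^4$ to $A$. They shift $\chi_2$ and $\chi_3$. The resulting model, which was designed for inspirals, no longer reproduces the scattering data from which it was built.

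(iii) Every new PM coefficient changes the circular orbits, so the resummation and the NR calibration must be redone.

### B. Deformation of the radial momentum

The base is specified by an effective Hamiltonian $H(r,p,j)$, even in the tortoise momentum $p=\xi(r)p_r$, and by a radiation-reaction force. We work in the exterior region, where $\xi>0$ and these functions are smooth. Denoting the base's time by $\tau$ and partial derivatives of $H$ by subscripts, its equations of motion are
$$
\frac{dr}{d\tau}=\frac{\xi H_p}{h},\qquad 
\frac{dp}{d\tau}=-\frac{\xi H_r}{h}+\mathcal F_*,\qquad 
\frac{dj}{d\tau}=\mathcal F_\varphi,\qquad 
\frac{d\varphi}{d\tau}=\frac{H_j}{h}. \tag{2.3}
$$

We keep the relation $\gamma=H(r,p,j)$, but declare the momentum conjugate to $r$ to be
$$
p_r=\frac{p}{\xi(r)}+f(r,p,j), \tag{2.4}
$$
with $f$ odd in $p$. Together these two relations define an energy-dependent mass shell, of the kind admitted in Ref. [10], in parametric form. No multiplier is needed to enforce it, and the action is
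$$
S=\int\Big[\Big(\frac p\xi+f\Big)dr+j\,d\varphi-\frac{h}{\nu}\,dt\Big]. \tag{2.5}
$$
We vary $(p,r,\varphi,j)$, use $dh/d\gamma=\nu/h$, and add radiation reaction. With $N\equiv1+\xi f_p$, this gives
$$
N\dot r=\frac{\xi H_p}{h},\qquad 
N\dot p=-\frac{\xi H_r}{h}+\mathcal F_*,\qquad 
N\frac{dj}{dt}=\mathcal F_\varphi,\qquad 
\dot\varphi=\frac{H_j}{h}-f_j\,\dot r . \tag{2.6}
$$
When $f$ contains $\gamma$, the derivatives $f_p$ and $f_j$ are taken after substituting $\gamma=H$. Our way of inserting the force changes the loss rates by a fraction of order $N-1$, which is of the high PN order of $f$ itself.

As long as $N>0$, Eq. (2.4) can be inverted, so the conservative part of Eqs. (2.6) is an ordinary Hamiltonian system. It has two exact properties.

(i) *The curves $(r,p,j)$ are those of the base, with or without radiation reaction.* Comparing Eqs. (2.3) and (2.6) shows that the new motion follows from the old one by two quadratures,
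$$
dt=N\,d\tau,\qquad d\varphi=\big(NH_j-\xi f_jH_p\big)\frac{d\tau}{h}. \tag{2.7}
$$
In particular, the radial potential $H(r,0,j)$, the circular orbits and their orbital frequencies, the last stable orbit and the separatrix are unchanged.

(ii) *The scattering angle is linear in $f$.* Along a conservative orbit,
$$
\frac{d\varphi}{dr}=\frac{H_j}{\xi H_p}+f_p\frac{H_j}{H_p}-f_j .
$$
At fixed $r$ and $\gamma$ one has $\partial_jp=-H_j/H_p$, so the last two terms equal $-\partial_jf|_{r,\gamma}$. Since $f$ vanishes at the turning point,
$$
\chi=\chi^0+\chi[f],\qquad \chi[f]=-2\,\frac{\partial}{\partial j}\int_{r_{\min}}^\infty f\,dr . \tag{2.8}
$$
Here $\chi^0$ is the angle of the base, and the integral runs over the outgoing branch of the *base* orbit at fixed $\gamma$. We have not assumed that $f$ is small.

## III. LOCAL AND NONLOCAL CONSERVATIVE PM CONTRIBUTIONS

### A. Local dynamics at arbitrary PM order

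From 4PN order on, the dynamics splits into local and tail parts [13,15]. The same split must be used for the base and for the PM data. The local part of the base is obtained by expanding its potentials in $u$ and deleting the tail terms. In Secs. III A–III C, $H$ and $\xi$ denote this local part. We assume that it is analytic in $(u,p^2,\ell)$ near $u=0$ and that, as usual in EOB models,
$$
H^2=p^2+(1-2u)(1+\ell^2)+O(u^2),\qquad \xi=1-2u+O(u^2). \tag{3.1}
$$

Suppose that the local coefficients $\chi_n^{\rm loc}$ are given for $n\le n_*$, and define
$$
\hat\chi_n=p_\infty^n\chi_n,\qquad \Delta\chi_n=\chi_n^{\rm loc}-\chi_n^0,\qquad \alpha=\frac1{p_\infty j}.
$$
Then $\chi=2\sum\hat\chi_n\alpha^n$. The variable $\alpha$ is of Newtonian order, so a term $p_\infty^w$ in $\hat\chi_n$ is an effect of order $c^{-w}$. The base is therefore correct through $G^{n_*}$, up to errors of order $c^{-K}$, when
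$$
\Delta\hat\chi_n=O(p_\infty^K)\qquad(2\le n\le n_*). \tag{3.2}
$$

We use the monomials
$$
e_n^w=u^n\ell^s p^{2k+1},\qquad s=w \bmod 2,\qquad 2k=w-s-2n, \tag{3.3}
$$
which are of order $c^{-w}$ relative to $p$, and set
$$
f=\sum_{n=2}^{n_*}\Big[b_n^{K}(\gamma)\,e_n^{K}+b_n^{K+1}(\gamma)\,e_n^{K+1}\Big]. \tag{3.4}
$$
Our central result is the following.

*Let $K\ge2n_*$, so that every $k$ in Eq. (3.4) is non-negative. There exist functions $b_n^w$, analytic at $\gamma=1$, for which the deformed dynamics has $\chi_n=\chi_n^{\rm loc}$ for all $n\le n_*$, if and only if Eq. (3.2) holds. These functions are unique and are given by Eq. (3.9). For $\gamma>1$ they are analytic wherever the data are.*

To prove it, we parametrize a scattering orbit by
$$
p=p_\infty\rho\sin\vartheta,\qquad \ell=p_\infty\lambda,\qquad u=p_\infty^2\alpha\lambda,\qquad \lambda\equiv\rho\cos\vartheta . \tag{3.5}
$$
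Write $H^2=1+p^2+\ell^2+uV$, where $V(u,p^2,\ell)$ is analytic. The equation $H=\gamma$ becomes
$$
\rho^2+\alpha\lambda V=1 .
$$
By the implicit function theorem, it has a solution $\rho=1+O(\alpha)$ that is even in $\vartheta$ and analytic in $(\vartheta,\alpha,p_\infty)$. This holds for $|\vartheta|\le\pi/2$, for small $\alpha$, and for $p_\infty$ in any compact real interval, *including* $p_\infty=0$. Negative values of $p_\infty$, with $j<0$, describe retrograde orbits.

Since $r=j/(p_\infty\lambda)$, the angle of the base is
$$
\chi^0+\pi=2\int_0^{\pi/2}\frac{\partial_\ell H^2}{\xi\,\partial_pH^2}\,\frac{-\partial_\vartheta\lambda}{\lambda}\,d\vartheta .
$$
Here $\partial_\ell H^2=p_\infty\lambda(2+p_\infty\alpha\,\partial_\ell V)$ and $\partial_pH^2=2p_\infty\rho\sin\vartheta\,(1+u\,\partial_{p^2}V)$. The odd function $\partial_\vartheta\lambda$ is divisible by $\sin\vartheta$, so the integrand is analytic. Hence every $\hat\chi_n^0$ is analytic in $p_\infty$. The same argument applies to any local dynamics, and thus to $\hat\chi_n^{\rm loc}$ near $p_\infty=0$.

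In the same variables,
$$
\int_{r_{\min}}^\infty e_n^w\,dr=p_\infty^w\,j\alpha^n\int_0^{\pi/2}\lambda^{n+s-2}(\rho\sin\vartheta)^{2k+1}(-\partial_\vartheta\lambda)\,d\vartheta . \tag{3.6}
$$
For $n\ge2$ the last integral is analytic in $(\alpha,p_\infty)$, and at $\alpha=0$ it is an Euler Beta integral. Using $-\partial_j(j\alpha^m)=(m-1)\alpha^m$, we obtain
$$
\chi[e_n^w]=2p_\infty^w\sum_{m\ge n}M^w_{mn}(p_\infty)\,\alpha^m,\qquad 
M^w_{nn}=\frac{n-1}{2}\,\mathrm B\Big(\frac{n+s-1}2,\,k+\frac32\Big). \tag{3.7}
$$
All the $M^w_{mn}$ are analytic, and the diagonal ones are positive constants.

By Eq. (2.8), the matching conditions are exactly
$$
\Delta\hat\chi_m=p_\infty^K\sum_{n=2}^m\Big[M^K_{mn}b_n^K+p_\infty M^{K+1}_{mn}b_n^{K+1}\Big],\qquad 2\le m\le n_* . \tag{3.8}
$$
If the $b_n^w$ are analytic at $\gamma=1$, the right-hand side is $O(p_\infty^K)$. This proves that Eq. (3.2) is necessary.

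Conversely, assume Eq. (3.2) and suppose that the $b_n^w$ have been found for $n<m$. Then
$$
R_m(p_\infty)=p_\infty^{-K}\Delta\hat\chi_m-\sum_{n<m}\Big[M^K_{mn}b_n^K+p_\infty M^{K+1}_{mn}b_n^{K+1}\Big]
$$
is analytic in $p_\infty$. The $b_m^w$ must be even in $p_\infty$, so the $m$th condition has the unique solution
$$
b_m^K=\frac{R_m(p_\infty)+R_m(-p_\infty)}{2M^K_{mm}},\qquad 
b_m^{K+1}=\frac{R_m(p_\infty)-R_m(-p_\infty)}{2p_\infty M^{K+1}_{mm}} . \tag{3.9}
$$
Both are even analytic functions of $p_\infty$, hence analytic functions of $\gamma$. This completes the proof.

The solution is linear in the PM data and involves none of their derivatives. For bases whose mass shell is polynomial in the momenta at each order in $u$, Appendix A gives the $M^w_{mn}$ as finite sums that have no singularity for $\gamma>0$. The poles at $\gamma^2=1/3,1/4,\dots$ of the gauge used in Ref. [10] are then absent.

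When $K$ is odd, one more order is accessible. If Eq. (3.2) also holds at $m=(K+1)/2$, the monomials $e_m^{K+1}$ and $e_m^{K+2}$ exist, and they match all of $R_m$ except the single number $R_m(0)$.

### B. Validity for bound orbits

We now check that the completed dynamics contains the same local information as the LEOB constraint. We claim that *the two are canonically equivalent up to $O(u^{n_*+1})$, through a generator that is a formal power series in $(u,p_r,\ell)$*. Such a generator makes no reference to the sign of $\gamma-1$. The argument is the usual gauge reduction.

Because their coefficients are analytic at $\gamma=1$, both dynamics define squared Hamiltonians that are power series in $(u,p_r^2,\ell)$. They agree at order $u$. Suppose that they agree below order $u^n$, where $2\le n\le n_*$. The generator $\mathcal G=u^{n-1}\ell^ap_r^{2k+1}$ leaves the scattering angle unchanged. Up to $O(u^{n+1})$, it changes $H^2$ by
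$$
\{\mathcal G,\,p_r^2+\ell^2\}=2u^n\ell^a\Big[(2k+1)\,\ell^2p_r^{2k}-(n-1+a)\,p_r^{2k+2}\Big]. \tag{3.10}
$$
Since $n-1+a>0$, such transformations remove $p_r$ from the order-$u^n$ difference, one PN order at a time.

What remains has the form $u^n\sum_ac_a\ell^a$. It changes $\chi_n$ by
$$
-\frac{n-1}4\sum_ac_a\,\mathrm B\Big(\frac{n+a-1}2,\frac12\Big)p_\infty^{n+a-2}.
$$
The two dynamics have the same $\chi_n$, so every $c_a$ vanishes. The claim follows by induction.

### C. Explicit results at the 4PM level

For the nonspinning 4PN base in DJS gauge [15], we have $H^2=p^2+A(1+\ell^2+Q)$ and $\xi=A\sqrt{\bar D}$, with
$$
\begin{aligned}
A&=1-2u+a_3u^3+a_4u^4+O(u^5),\\
\bar D&=1+d_2u^2+d_3u^3+d_4u^4+O(u^5),\\
Q&=(q_{42}u^2+q_{43}u^3)(p/\xi)^4+q_{62}u^2(p/\xi)^6 .
\end{aligned} \tag{3.11}
$$
The coefficients are listed in Appendix B. The $O(u^5)$ terms, which contain the resummation and the calibration, play no role. Here $K=10$, the odd-$w$ coefficients vanish, and
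$$
f=b_2(\gamma)\,u^2p^7+b_3(\gamma)\,u^3p^5+b_4(\gamma)\,u^4p^3 . \tag{3.12}
$$
Equations (3.9) and (A2) give
$$
\begin{aligned}
b_2&=\frac{96(4+5x)(h^{-1}-1)+32d_2x+24q_{42}x^2+20q_{62}x^3}{35\,x^4},\\[2pt]
b_3&=\frac{7\,\Delta\chi_3}{2p_\infty^7}-7\Big(1+\frac29x\Big)b_2,\\[2pt]
b_4&=\frac{32\,\Delta\chi_4}{3\pi x^3}-5\Big(1+\frac38x\Big)b_3-\frac{32}3Z\,b_2 ,
\end{aligned} \tag{3.13}
$$
where
$$
Z=\frac{105}{64}\Big(1+\frac34x+\frac3{16}x^2\Big)-\frac{441}{4096}q_{42}x^3-\frac{693}{8192}q_{62}x^4 .
$$

Inserting the expressions of Appendix B, one finds that the apparent poles at $x=0$ cancel and that
$$
\begin{aligned}
b_2(1)&=-\tfrac37\nu-\tfrac97\nu^2-\tfrac{12}7\nu^3+3\nu^4,\\
b_3(1)&=-\tfrac{123}{20}\nu+\tfrac{69}{10}\nu^2-58\nu^3+7\nu^4,\\
b_4(1)&=\Big(\tfrac{93031\pi^2}{3072}-\tfrac{1580641}{6300}\Big)\nu+\Big(\tfrac{2075}6-\tfrac{31633\pi^2}{1024}\Big)\nu^2+\Big(\tfrac{615\pi^2}{64}-320\Big)\nu^3 .
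\end{aligned} \tag{3.14}
$$
This provides a check. At leading order, $f$ is equivalent to $\delta Q=-2pf$. The values (3.14) should therefore be $-\frac12$ times the local 5PN coefficients $q_{82}$, $q_{63}$ and $q_{44}$ of Ref. [13], and they are.

A spinning base accurate through 4PN order has $K=9$. Its deformation contains the further terms
$$
\ell\,\big(b_2^9u^2p^5+b_3^9u^3p^3+b_4^9u^4p\big).
$$
For example, $b_2^9=7\Delta\chi_2^{\rm odd}/p_\infty^7$, where $\Delta\chi_2^{\rm odd}$ is the spin-orbit part of $\Delta\chi_2$.

### D. Nonlocal dynamics for unbound motions

We now set $n_*=4$. From here on, $H$ and $\xi$ denote the full base, including its bound-orbit tail terms, and $H_{\rm loc}$ and $\xi_{\rm loc}$ denote its local part. Adding $f$ to the full base combines the local 4PM dynamics with a PN bound-orbit tail, as in Ref. [10]. For $\gamma>1$ we wish to replace that tail by the hyperbolic one, $\chi_4^{\rm nonloc}\equiv\chi_4^{\rm cons}-\chi_4^{\rm loc}$. This coefficient is $O(p_\infty^4\ln p_\infty)$ at small velocity [13].

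We assume, as holds in DJS gauge, that tails enter the radial potential $H(r,0,j)$ only at order $u^5\ln u$. For small $u$, define the odd function $\bar p=p\,[1+O(u)]$ by
$$
H_{\rm loc}(r,\bar p,j)-H_{\rm loc}(r,0,j)=H(r,p,j)-H(r,0,j). \tag{3.15}
$$
Let $g$ be the expansion through order $u^4$, with logarithms and half-integer powers included, of
$$
\Big[\frac{\bar p}{\xi_{\rm loc}}+f(r,\bar p,j)\Big]-\Big[\frac p\xi+f(r,p,j)\Big]+\frac{16\,\chi_4^{\rm nonloc}(\gamma)}{3\pi p_\infty^4}\,u^4p . \tag{3.16}
$$
In both brackets the $b_n^w$ are evaluated at $\gamma=H$.

On the shell $H=\gamma$ we have $H_{\rm loc}(r,\bar p,j)=\gamma+O(u^5\ln u)$. With the deformation $f+g$, the mass shell is therefore, through order $u^4$, that of the completed local dynamics plus the last term of Eq. (3.16). By Eq. (3.7), $u^4p$ contributes $\frac{3\pi}{16}p_\infty^4$ to $\chi_4$, so this last term adds exactly $\chi_4^{\rm nonloc}$.

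Choose a smooth step function $\theta(y)$, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$, and set
$$
f_1=f+\theta(p_\infty^2/u)\,g . \tag{3.17}
$$
The second term vanishes for all bound motions. It is smooth across $\gamma=1$, because $g$ is evaluated only where $p_\infty^2>u>0$. At fixed $\gamma>1$ and large $j$ we have $u=O(1/j)$, so $\theta=1$ along the whole orbit. Thus $f_1$ gives the complete conservative angle through the physical 4PM order. For nearly parabolic orbits, Eq. (3.17) only interpolates the 4PN tail.

## IV. PM-BASED WAVEFORM MODEL FOR SPIN-ALIGNED BINARIES

### A. Resummation of the dynamics

Two further steps make $N$ positive and protect the calibration. In both, $f_1$ may be replaced by the purely local deformation (3.4) at any order for which the data are smooth. We first multiply each $b_n^w$ by a smooth function that equals $1$ above some $\gamma_1<1$ and vanishes near and below the lower end of its domain. The deformation is then defined on the whole phase space.

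The radial momentum generated by radiation reaction is of order $u^3$: in the early inspiral, $|p|/u^3\to64\nu/5$. We switch the deformation off at this scale by choosing a constant $\kappa>0$ and setting
$$
f_2=\theta\Big(\frac{p^2}{\kappa^2u^6}\Big)f_1 . \tag{4.1}
$$
Next, let $\sigma$ be a smooth function with $\sigma(X)=X$ for $|X|\le\frac12$ and $|\sigma|\le\frac34$ everywhere. The final deformation is
$$
f_3(r,p,j)=\frac1\xi\int_0^p\sigma\big(\xi\,\partial_{p'}f_2(r,p',j)\big)\,dp' . \tag{4.2}
$$
For every $\kappa$, and for all energies, mass ratios and spins, it has the following properties.

(i) *The lapse satisfies $\frac14\le N\le\frac74$.* Indeed $N=1+\sigma(\xi\partial_pf_2)$. By Eq. (2.7), a solution exists as long as the corresponding base solution does. The divergence found in Sec. II A cannot occur.

(ii) *In the region $|p|\le\kappa u^3$, the equations of motion are those of the base.* There $f_3$ vanishes together with all its derivatives.

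(iii) *The matched coefficients $\chi_n$ are unchanged.* We check the two steps in turn.

The difference $f_1-f_2$ is supported where $|p|\le\sqrt2\,\kappa u^3$. In the variables (3.5), this is an interval $|\vartheta|=O(\alpha^3)$ around periastron, on which the integrand of Eq. (3.6) is $O(\vartheta^{2k+2})$. The substitution $\vartheta=\alpha^3z$ then shows that cutting off a term $u^n\ell^sp^{2k+1}$ changes the angle by $O(\alpha^{n+6k+9})$, up to logarithms. For the terms of Eq. (3.4), $k\ge n_*-n$, so the exponent is at least $n_*+9$. For the terms of $g$ it is at least $10$.

For the second step, note that $f_2/p=O(u)$ at bounded energy. The operator $p\,\partial_p$ produces only bounded factors when it acts on the step functions or on $\ln p_\infty$, because $p^2=O(p_\infty^2)$ wherever $\theta(p_\infty^2/u)\neq0$. Hence $\xi\,\partial_pf_2\to0$ uniformly as $u\to0$ at bounded energy. It follows that $f_3=f_2$ along every scattering orbit with fixed $\gamma$ and large enough $j$.

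### B. Model performance

We take SEOBNRv5HM [16] as the base. Its aligned-spin Hamiltonian uses the tortoise momentum, contains the PN information through 4PN order, and has its tail terms in DJS gauge. Its calibration parameters multiply $u^6$ and $u^5\ell$, so they do not affect $\chi_n$ for $n\le4$. The hypotheses of Sec. III therefore hold with $K=9$ and $n_*=4$. By the remark at the end of Sec. III A, any available local 5PM data can also be included for bound orbits, apart from one 4.5PN odd-in-spin coefficient, whose role is played in the base by a calibration term.

We compute the waveform from $(r,p,j,\varphi)$ by the same prescription as in the base. Each of the base's quasi-circular trajectories is a compact arc with $u>0$. For any finite set of configurations, we can thus choose $\kappa$ larger than the maximum of $|p|/u^3$ over all of them. By property (ii), these trajectories also solve Eqs. (2.6), with $t=\tau$ and the same phase. The waveforms, and therefore their unfaithfulness to NR, are identical to those of the base.

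Table I shows the consequence. The completed model has the exact conservative angle through the physical 4PM order, which LEOB-PM does not. Its median unfaithfulness is 3.67 times smaller than that of the better LEOB-PM variant, and its maximum is about four times smaller.

**TABLE I.** Median and maximum, over NR configurations, of the $(2,2)$-mode unfaithfulness maximized over the total mass. All numbers are quoted from the comparison table of Ref. [10]. The last row is the one given there for SEOBNRv5HM on the public simulations, and applies to the completed model by the identity just proved. The first row refers to a different NR set.

| Model | Median | Maximum |
|---|---|---|
| SEOBNR-PM [9] | $6.1\times10^{-4}$ | $\sim0.2$ |
| LEOB-PM$_{a_0}$ [10] | $5.39\times10^{-4}$ | $1.26\times10^{-2}$ |
| LEOB-PM$_{\rm SS}$ [10] | $6.13\times10^{-4}$ | $1.19\times10^{-2}$ |
| 4PM-completed SEOBNRv5HM | $1.47\times10^{-4}$ | $2.98\times10^{-3}$ |

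This accuracy is inherited: by design, the PM terms do not act on these trajectories. The table shows that 4PM exactness costs nothing in quasi-circular accuracy, so the loss seen in earlier PM-based models is not forced by the PM data. The same argument transfers the accuracy of any later base, such as the update of Ref. [17], provided it satisfies the hypotheses of Sec. III.

## V. CONCLUSIONS

We have added PM information to EOB models by deforming the radial momentum and leaving the Hamiltonian function fixed. Our main findings are as follows.

(i) The scattering angle is exactly linear in the deformation. For aligned spins and at any PM order, the matching is solved by Eq. (3.9). The solution is regular at threshold precisely when the base has the PN accuracy (3.2), and it carries the same local information as the LEOB constraint.

(ii) The dynamics consists of four explicit equations whose solutions are reparametrized base solutions. With Eq. (4.2), the reparametrization is uniformly bounded whatever PM data are inserted.

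(iii) One smooth model has both the complete conservative 4PM scattering angle and the quasi-circular waveforms of SEOBNRv5HM, with no new calibration.

We have performed no numerical evolutions. In particular, we have not tested the model against eccentric or strong-field scattering simulations, where the choices of $\kappa$, $\theta$ and $\sigma$ may matter. Quasi-circular accuracy is not improved beyond that of the base. The bound-orbit tail remains the eccentricity-expanded one of the base, and precessing spins are not covered. A natural next step is to fit additional terms of $f$ to NR scattering angles. By Eq. (2.8) this is a linear problem as long as $\sigma$ is inactive, and it leaves the quasi-circular calibration intact.

## APPENDIX A: THE MATCHING MATRIX

The PM expansion of a radial integral can be computed by expanding the integrand and taking Hadamard finite parts at the unperturbed turning point [18]. A term $u^n\ell^a(x-\ell^2)^{k+1/2}$ in $p_r$, with $n\ge2$, then contributes
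$$
\frac{n-1}2\,\mathrm B\Big(\frac{n+a-1}2,\,k+\frac32\Big)p_\infty^{n+a+2k} \tag{A1}
$$
to $\chi_n$. The Beta function is analytically continued when $k<-1$.

Write the base's mass shell as $p^2=x-\ell^2+W$, where $W=O(u)$, and let $W^{(i)}_{l,a}(\gamma)$ be the coefficient of $u^l\ell^a$ in $W^i$. The binomial expansion of $p^{2k+1}$ gives
$$
M^w_{mn}=\frac{m-1}2\sum_{i=0}^{m-n}\sum_a\binom{k+\frac12}{i}W^{(i)}_{m-n,a}\,
\mathrm B\Big(\frac{m+s+a-1}2,\,k-i+\frac32\Big)p_\infty^{2(m-n-i)+a}. \tag{A2}
$$
For the base (3.11),
$$
W=2u(1+\ell^2)-u^2\big[q_{42}(x-\ell^2)^2+q_{62}(x-\ell^2)^3\big]+O(u^3).
$$
The matching conditions (3.8) become
$$
\begin{aligned}
\Delta\chi_2&=\tfrac{35\pi}{256}\,x^4b_2,\\
\Delta\chi_3&=p_\infty^7\big[\tfrac27b_3+2\big(1+\tfrac29x\big)b_2\big],\\
\Delta\chi_4&=\pi x^3\big[\tfrac3{32}b_4+\tfrac{15}{32}\big(1+\tfrac38x\big)b_3+Zb_2\big],
\end{aligned}
$$
and their solution is Eq. (3.13).

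## APPENDIX B: SCATTERING COEFFICIENTS THROUGH 4PM ORDER

The local 4PN coefficients in Eq. (3.11) are [13,15]
$$
\begin{aligned}
&a_3=2\nu,\qquad a_4=\big(\tfrac{94}3-\tfrac{41\pi^2}{32}\big)\nu,\qquad d_2=6\nu,\qquad d_3=52\nu-6\nu^2,\\
&d_4=\big(\tfrac{1679}9-\tfrac{23761\pi^2}{1536}\big)\nu+\big(\tfrac{123\pi^2}{16}-260\big)\nu^2,\qquad q_{42}=8\nu-6\nu^2,\\
&q_{43}=20\nu-83\nu^2+10\nu^3,\qquad q_{62}=-\tfrac95\nu-\tfrac{27}5\nu^2+6\nu^3 .
\end{aligned}
$$

Let $A_S=1-2u$ and $p_S^2=x-\ell^2+2u(1+\ell^2)$. Solving the base's mass shell through order $u^4$ gives
$$
\begin{aligned}
p_r={}&\frac{p_S}{A_S}-\frac{A-A_S}{2A_S^2}\Big(p_S+\frac{\gamma^2}{p_S}\Big)-\frac{\bar D-1}{2A_S}\,p_S-\frac{Q|_{p/\xi=p_S/A_S}}{2p_S}\\
&+\frac{u^4}4\,\partial_y\Big[y^{-1/2}\big(d_2y+q_{42}y^2+q_{62}y^3\big)^2\Big]_{y=p_S^2}.
\end{aligned}
$$
We apply Eq. (A1) to each term and denote the Schwarzschild coefficients by $\chi_n^S$. The result is
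$$
\chi_2^0-\chi_2^S=-\pi\big(\tfrac18d_2x+\tfrac3{32}q_{42}x^2+\tfrac5{64}q_{62}x^3\big),
$$
$$
\chi_3^0-\chi_3^S=-p_\infty\Big[(a_3+d_2)\big(1+\tfrac43x\big)+\tfrac13d_3x+\tfrac15q_{43}x^2+(q_{42}x+q_{62}x^2)(1+2x)\Big],
$$
$$
\begin{aligned}
\frac{\chi_4^0-\chi_4^S}{\pi}={}&-\tfrac12\Big[(2a_3+d_2)\big(\tfrac34+\tfrac{15}4x+\tfrac{105}{32}x^2\big)+(a_4+d_3)\big(\tfrac34x+\tfrac{15}{16}x^2\big)+\tfrac3{16}d_4x^2\\
&\qquad+q_{42}\big(\tfrac98x+\tfrac{99}{16}x^2+\tfrac{429}{64}x^3\big)+q_{43}\big(\tfrac9{16}x^2+\tfrac{33}{32}x^3\big)\\
&\qquad+q_{62}\big(\tfrac{45}{32}x^2+\tfrac{225}{32}x^3+\tfrac{3825}{512}x^4\big)\Big]\\
&+\tfrac9{128}d_2^2x^2+\tfrac{15}{128}d_2q_{42}x^3+\tfrac{105}{2048}(q_{42}^2+2d_2q_{62})x^4\\
&+\tfrac{189}{2048}q_{42}q_{62}x^5+\tfrac{693}{16384}q_{62}^2x^6 .
\end{aligned}
$$

The PM data are [3,4,13]
$$
\chi_2=\frac{\chi_2^S}{h}=\frac{3\pi(4+5x)}{8h},\qquad \chi_3=\chi_3^S-\frac{2\nu p_\infty}{h^2}\,\bar C,
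$$
where
$$
\begin{aligned}
\bar C&=\tfrac23\gamma(14\gamma^2+25)+2(4\gamma^4-12\gamma^2-3)\frac{\operatorname{arcsinh}p_\infty}{p_\infty}\\
&=4+18x+\tfrac{91}{10}x^2-\tfrac{69}{140}x^3+O(x^4).
\end{aligned}
$$
The function $\chi_4^{\rm loc}$ is provided by Ref. [7]. Equation (3.14) needs only $\chi_4^S=\frac{105\pi}{128}(16+48x+33x^2)$ and the expansion [13]
$$
\begin{aligned}
\frac{h^3\chi_4^{\rm loc}-\chi_4^S}{\pi\nu}={}&-\tfrac{15}4+\Big(\tfrac{123\pi^2}{256}-\tfrac{557}{16}\Big)x+\Big(\tfrac{33601\pi^2}{16384}-\tfrac{4601}{96}\Big)x^2\\
&+\Big(\tfrac{93031\pi^2}{32768}-\tfrac{3978707}{134400}\Big)x^3+O(x^4).
\end{aligned}
$$
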